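\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Exa}[theorem]{Example}
\newtheorem{Question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\flag}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coess}{Coess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
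\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}

\title[Lusztig varieties of smooth permutations]{Lusztig varieties of smooth permutations: homotopy, homeomorphism and isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro attach to each smooth permutation $w$ a codominant permutation $w'$, and show that the Lusztig variety $\Y_w(X)$ and the Hessenberg variety $\Y_{w'}(X)$ have the same cohomology when the matrix $X$ is regular semisimple. We prove that the two varieties are homotopy equivalent for every invertible $X$, and we give a version for all reductive groups. An example shows that they need not be homeomorphic. We also decide when they are isomorphic: if $w$ lies in no proper Young subgroup, this happens for all $X$ exactly when $w$ avoids $4312$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\flag=GL_n/B$ be the variety of complete flags $V_\bullet$ in $\C^n$, where $B$ is the group of invertible upper triangular matrices. For $w\in S_n$ put $r_{i,j}(w)=|\{k\le i;\ w(k)\le j\}|$. The \emph{Lusztig variety} of $w$ and a matrix $X\in GL_n$ is
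\[
\Y_w(X)=\{V_\bullet;\ \dim(XV_i\cap V_j)\ge r_{i,j}(w)\text{ for all }i,j\}=\{gB;\ g^{-1}Xg\in\overline{BwB}\}.
\]
All varieties are complex and reduced, and topological statements refer to the classical topology. If $X$ is regular semisimple, monodromy makes $IH^*(\Y_w(X))$ a graded $S_n$-module. By a theorem of Lusztig (\cite{Lus}, see also \cite{AN2}), its Frobenius character is
\[
\ch(q^{\ell(w)/2}C'_w)=\sum_{\lambda\vdash n}\chi^\lambda(q^{\ell(w)/2}C'_w)\,s_\lambda ,
\]
where $C'_w$ is the Kazhdan-Lusztig basis element and the $\chi^\lambda$ are the irreducible characters of the Hecke algebra. One can therefore hope to explain identities between these characters by comparing the varieties themselves.

A permutation is \emph{smooth} if it avoids $3412$ and $4231$, or equivalently if $\overline{BwB}$ is smooth. It is \emph{irreducible} if it lies in no proper Young subgroup. In the definition of $\Y_w(X)$ one only needs the pairs in the \emph{coessential set}
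\[
\Coess(w)=\{(i,j)\in[n-1]^2;\ w(i)\le j<w(i+1),\ w^{-1}(j)\le i<w^{-1}(j+1)\},
\]
and if $w$ is smooth then $r_{i,j}(w)=\min(i,j)$ on this set.

\begin{Def}
Let $w$ be smooth. A pair $(a,b)$ is an \emph{upper corner} of $w$ if $a\le b$ and $(a,b)\in\Coess(w)$. It is a \emph{lower corner} if $a<b$ and $(b,a)\in\Coess(w)$. A corner is \emph{wide} if $b-a\ge2$.
\end{Def}

In these terms,
\begin{equation}\label{eq:corners}
\Y_w(X)=\{V_\bullet;\ XV_a\subset V_b\text{ for the upper corners},\ X^{-1}V_a\subset V_b\text{ for the lower corners}\}.
\end{equation}
Moreover, an upper corner $(a,b)$ and a lower corner $(a',b')$ never cross, meaning that $b\le a'$ or $b'\le a$. For these facts see \cite{GR} and \cite[Section 1]{AN}.

A \emph{Hessenberg function} is a non-decreasing map $\m\colon[n]\to[n]$ with $\m(i)\ge i$. Together with any $n\times n$ matrix $X$, it defines the \emph{Hessenberg variety}
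\[
\Hs_\m(X)=\{V_\bullet;\ XV_i\subset V_{\m(i)}\text{ for all }i\}.
\]
For $X$ regular semisimple this is smooth of pure dimension $\sum_i(\m(i)-i)$, and it is connected exactly when $\m(i)>i$ for all $i<n$ (\cite{DPS}). The $312$-avoiding, or \emph{codominant}, permutations can be indexed as $w_\m$ in such a way that $\Y_{w_\m}(X)=\Hs_\m(X)$. For a smooth $w$, let $\m_w(i)$ be the least $b$ such that $w$ has a corner $(a,b)$ with $a\ge i$, or $n$ if there is none. Throughout the paper we write
\[
w':=w_{\m_w}.
\]
Thus $\Y_{w'}(X)$ is obtained by replacing $X^{-1}$ with $X$ in \eqref{eq:corners}.

Haiman \cite{Hai} conjectured that every smooth permutation has the same character as some codominant one, and Clearman, Hyatt, Shelton and Skandera \cite{CHSS} proved this by combinatorial means. Abreu and Nigro then found a geometric reason by comparing moment graphs.

\begin{theorem}[{\cite[Theorem 1.6]{AN}}]\label{thm:AN}
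If $w$ is smooth and $X$ is regular semisimple, then $H^*(\Y_w(X))\cong H^*(\Y_{w'}(X))$ as graded $S_n$-modules. Hence $\ch(C'_w)=\ch(C'_{w'})$.
\end{theorem}

They noted that the two varieties are isomorphic when $w$ is a Coxeter element, and that their method gives no such conclusion in general. They conjectured that the varieties are at least homeomorphic \cite[Conjecture 3.9]{AN}. Brosnan, Hong and Lee settled the conjecture, in all Lie types, by degenerating Lusztig varieties to Hessenberg varieties.

\begin{theorem}[{\cite{BHL1}}]\label{thm:BHL}
If $w$ is smooth and $X$ is regular semisimple, then $\Y_w(X)$ and $\Y_{w'}(X)$ are diffeomorphic.
\end{theorem}

In \cite{BHL2} the same authors lift the cohomological comparison to the Hecke category, and extend it to the intersection cohomology of the regular semisimple fibers for certain singular $w$.

The proofs of Theorems \ref{thm:AN} and \ref{thm:BHL} depend on the hypothesis on $X$. The first needs a torus with isolated fixed points, and the second needs a smooth family. For other $X$ the varieties can be singular and reducible, with components of different dimensions. The aim of this article is to find out what survives for arbitrary $X$, and to determine when the two varieties are isomorphic.

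\subsection{Results}

Our first theorem removes the hypothesis on $X$.

\begin{theorem}\label{thm:homotopy}
Let $w\in S_n$ be smooth and let $X\in GL_n$ be arbitrary. Then $\Y_w(X)$ and $\Y_{w'}(X)$ are homotopy equivalent. More precisely, if $K$ is a compact subgroup of the centralizer of $X$, there is a $K$-equivariant homotopy equivalence which commutes with the inclusions into $\flag$ up to $K$-equivariant homotopy.
\end{theorem}

In particular, $H^*(\Y_w(X),\mathbb{Z})$ and $H^*(\Y_{w'}(X),\mathbb{Z})$ are isomorphic as algebras over $H^*(\flag,\mathbb{Z})$. To recover Theorem \ref{thm:AN}, take $X$ diagonal with distinct eigenvalues and let $K$ be the compact diagonal torus. As $\flag^K$ is finite, the equivalence fixes each of its points, so it respects the dot action of \cite{Tym08}.

We deduce Theorem \ref{thm:homotopy} from a statement about a connected complex reductive group $G$ with Borel subgroup $B$ and Lie algebra $\fg$. Lusztig varieties in $G/B$ are defined as above. If $\overline{BwB}$ is smooth, let $H_w\subset\fg$ be its tangent space at the identity, and for $x\in\fg$ set
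\[
\Hs(x,H_w)=\{gB;\ \Ad(g^{-1})x\in H_w\}.
\]
Let $\Omega\subset\fg$ be the set of those $x$ for which every eigenvalue of $\ad x$ has imaginary part in $(-2\pi,2\pi)$. The set $\exp\Omega$ contains all unipotent elements, and it is the whole group if $G=GL_n$.

\begin{theorem}\label{thm:reductive}
If $\overline{BwB}$ is smooth and $x\in\Omega$, then $\Y_w(\exp x)$ and $\Hs(x,H_w)$ are homotopy equivalent. For a compact subgroup $K$ of the centralizer of $x$, the equivalence can be chosen with the properties stated in Theorem \ref{thm:homotopy}.
\end{theorem}

As in \cite{BHL1}, we use a deformation to the normal cone. The new step is to follow a neighborhood of the fiber in the universal family instead of the fiber itself. These neighborhoods are manifolds with boundary, and they vary smoothly even when the fibers do not.

One might expect a homeomorphism in Theorem \ref{thm:homotopy}, as in the regular semisimple case. This is false.

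\begin{theorem}\label{thm:counter}
There exist a smooth permutation $w\in S_{75}$ and a diagonal matrix $X\in GL_{75}$ such that $\Y_w(X)$ and $\Y_{w'}(X)$ are not homeomorphic.
\end{theorem}

In the example $w$ is the inverse of $w'$, so that $\Y_w(X)=\Y_{w'}(X^{-1})$. It therefore also shows that the homeomorphism type of a semisimple Hessenberg variety can depend on the eigenvalues, and not just on their multiplicities.

Finally, isomorphism is governed by two patterns.

\begin{theorem}\label{thm:iso}
Let $w\in S_n$ be smooth.
\begin{enumerate}
\item If $w$ avoids $4312$, then $\Y_w(X)\cong\Y_{w'}(X)$ for every $X\in GL_n$. If $w$ avoids $3421$, then $\Y_w(X)\cong\Y_{w'}(X^{-1})$ for every $X\in GL_n$.
\item If $w$ is irreducible and contains $4312$, then for general $X$ there is no codominant $u\in S_n$ with $\Y_w(X)\cong\Y_u(X)$.
\item If $w$ is irreducible and contains both $4312$ and $3421$, then $\Y_w(X)\not\cong\Y_u(X')$ for all codominant $u\in S_n$ and all regular semisimple $X$ and $X'$.
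\end{enumerate}
\end{theorem}

So a connected, smooth, regular semisimple Lusztig variety in $\flag$ is isomorphic to a regular semisimple Hessenberg variety in $\flag$ if and only if $w$ avoids one of the two patterns. For instance, $w=365214$ contains both. Item (1) extends the case of Coxeter elements in \cite[Example 1.23]{AN2}.

These theorems concern smooth permutations, and they do not address Haiman's positivity conjecture for singular ones. In Example \ref{exa:singular} we show that, for singular $w$, the tangent cone of $\overline{BwB}$ does not even determine $\ch(C'_w)$.

\section{Proof of Theorems \ref{thm:homotopy} and \ref{thm:reductive}}

Fix a non-degenerate invariant symmetric bilinear form $\langle\,,\rangle$ on $\fg$. The orthogonal of the Lie algebra $\fb$ of $B$ is the nilradical $[\fb,\fb]$. Write $M=\overline{BwB}$ and assume that $M$ is smooth.

The set $\Omega$ is open, $G$-stable and star-shaped about $0$. After left translation, the differential of $\exp$ at $y$ is
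\[
D_y=\frac{1-e^{-\ad y}}{\ad y},
\]
which is invertible for $y\in\Omega$. Hence $L=\Omega\cap\exp^{-1}(M)$ is a closed complex submanifold of $\Omega$. It is stable under $\Ad B$, and $T_0L=H_w$. Put
\[
L_t=\{y\in\Omega;\ ty\in L\}\quad(0<t\le1),\qquad L_0=H_w\cap\Omega .
\]
The $L_t$ are the fibers of a closed submanifold of $\Omega\times[0,1]$ on which $t$ is a submersion. This is clear for $t>0$. Near $t=0$, choose a holomorphic submersion $f$ cutting out $L$ near the origin. The family is then cut out by $t^{-1}f(ty)$, which extends smoothly to $t=0$ with value $df_0(y)$.

It follows that
\[
\cZ=\{(gB,y,t)\in G/B\times\Omega\times[0,1];\ \Ad(g^{-1})y\in L_t\}
\]
is also a closed submanifold on which $t$ is a submersion. Its fibers $\cZ_t$ are complex manifolds, and the projections $\pi_t\colon\cZ_t\to\Omega$ are proper and holomorphic. For $x\in\Omega$ we have
\[
\pi_0^{-1}(x)=\Hs(x,H_w),\qquad \pi_1^{-1}(x)=\Y_w(\exp x).
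\]

The first lemma is the computation behind the nilpotency of the characteristic variety of a character sheaf (see \cite{MV}). What matters here is that its conclusion does not involve $t$.

\begin{lemma}\label{lem:nilpotent}
Let $t\in[0,1]$, and let $\xi\in\fg$ be orthogonal to the image of $d\pi_t$ at a point lying over $y$. Then $\xi$ is nilpotent and $[\xi,y]=0$.
\end{lemma}

\begin{proof}
By $G$-equivariance we may assume that the point is $(B,y,t)$. The image of $d\pi_t$ is then $[\fg,y]+T_yL_t$, and orthogonality to the first summand gives $[\xi,y]=0$. Since $MB=M$, we have $T_yL_t\supset D_{ty}^{-1}\fb$. This includes the case $t=0$, where it says $H_w\supset\fb$. The operator $D_{ty}-1$ has image in $[\fg,y]$, so $\langle\xi,D_{ty}z\rangle=\langle\xi,z\rangle$ for every $z$. Therefore $\xi$ is orthogonal to $\fb$, and so it is nilpotent.
\end{proof}

Now fix $x\in\Omega$ and a compact group $K$ centralizing it. Choose a $K$-invariant Hermitian norm on $\fg$ and set $\rho(y)=\|y-x\|^2$. Define $\xi_y\in\fg$ by $d\rho_y=\operatorname{Re}\langle\xi_y,\cdot\rangle$. The next lemma is an instance of the microlocal Bertini-Sard theorem \cite[Section 8.3]{KS}, and we include the short proof.

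\begin{lemma}\label{lem:sard}
There is $\epsilon>0$ such that no $y$ with $0<\rho(y)\le\epsilon$ has $\xi_y$ nilpotent and $[\xi_y,y]=0$.
\end{lemma}

\begin{proof}
Suppose not. There are finitely many nilpotent orbits, so the curve selection lemma gives an orbit $\mathcal{O}$ and a real analytic arc $y(s)$ starting at $x$ such that, for $s>0$,
\[
y(s)\ne x,\qquad \xi(s):=\xi_{y(s)}\in\mathcal{O},\qquad[\xi(s),y(s)]=0 .
\]
The last equation says that $y(s)$ is orthogonal to $[\fg,\xi(s)]=T_{\xi(s)}\mathcal{O}$. This space contains $\xi'(s)$. It also contains $\xi(s)$, since nilpotent orbits are stable under scaling. Differentiating $\langle\xi(s),y(s)\rangle=0$ now gives $\langle\xi(s),y'(s)\rangle=0$. Thus $\rho(y(s))$ is constant, which contradicts $y(0)=x\ne y(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reductive}]
Take $\epsilon$ as in Lemma \ref{lem:sard}, and small enough that $\{\rho\le\epsilon\}\subset\Omega$. Regard $\rho$ as a function on $\cZ$. Let $N\subset\cZ$ be the compact set where $\rho\le\epsilon$, and let $N_t=N\cap\cZ_t$.

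At a critical point of $\rho|_{\cZ_t}$, the form $\operatorname{Re}\langle\xi_y,\cdot\rangle$ vanishes on the image of $d\pi_t$. This image is a complex subspace, so $\xi_y$ is orthogonal to it. By Lemmas \ref{lem:nilpotent} and \ref{lem:sard},
\begin{equation}\label{eq:nocrit}
\rho|_{\cZ_t}\text{ has no critical value in }(0,\epsilon],\text{ for any }t\in[0,1].
\end{equation}
In particular $(\rho,t)$ is a submersion along $\{\rho=\epsilon\}$. With a partition of unity we can lift $\partial/\partial t$ to a vector field on $\cZ$ tangent to $\{\rho=\epsilon\}$, and by averaging we can make it $K$-invariant. Its flow gives $K$-equivariant diffeomorphisms $N_0\to N_t$.

Next we retract $N_t$ onto $\pi_t^{-1}(x)=\{\rho=0\}$, following {\L}ojasiewicz \cite{Loj}. Choose a $K$-invariant Riemannian metric on $\cZ_t$. Since $\rho$ is real analytic and $N_t$ is compact, the {\L}ojasiewicz gradient inequality and \eqref{eq:nocrit} give $c>0$ and $0<\theta<1$ with $\|\nabla\rho\|\ge c\rho^\theta$ on $N_t$. So $\rho$ tends to $0$ uniformly along the flow of $-\nabla\rho$, and the trajectory starting at $z$ has length at most $\rho(z)^{1-\theta}/(c(1-\theta))$. The flow therefore converges uniformly, and it defines a $K$-equivariant deformation retraction.

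The composite
\[
\Hs(x,H_w)\hookrightarrow N_0\xrightarrow{\ \sim\ }N_1\longrightarrow\Y_w(\exp x)
\]
is thus a $K$-equivariant homotopy equivalence. As a map to $N$, it is equivariantly homotopic to the inclusion. Projecting this homotopy to $G/B$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Let $x$ be the logarithm of $X$ whose eigenvalues have imaginary parts in $(-\pi,\pi]$. Then $x\in\Omega$, and $K$ centralizes $x$ because $x$ is a polynomial in $X$. By \cite{LS}, the space $H_w$ is spanned by $\fb$ and the elementary matrices $E_{ji}$ with $i<j$ and $(i\,j)\le w$. By \cite[Lemma 2.2]{AN}, the last condition is equivalent to $j\le\m_w(i)$. Hence $H_w=H_{w'}$, and we apply Theorem \ref{thm:reductive} to $w$ and to $w'$.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

Let $n=75$, and let $\m$ be the Hessenberg function for which $\Hs_\m(S)$ is defined by
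\begin{equation}\label{eq:example}
SV_{33}\subset V_{35},\quad SV_{35}\subset V_{37},\quad SV_{36}\subset V_{38},\quad SV_{38}\subset V_{40},\quad SV_{40}\subset V_{42}.
\end{equation}
In this section $S$ is a diagonal matrix with five distinct eigenvalues $x_1,\dots,x_5$, each occupying $15$ consecutive places, in this order. We will extract from the topological space $\Hs_\m(S)$ an integer which is sensitive to the relation
\begin{equation}\label{eq:relation}
(x_2-x_1)(x_5-x_1)=(x_3-x_1)(x_4-x_1).
\end{equation}
The only topological input is the following standard fact (see the appendix of \cite{GL}).

\begin{lemma}\label{lem:components}
A homeomorphism $f\colon Y\to Y'$ of complex varieties carries each irreducible component onto an irreducible component of the same dimension.
\end{lemma}

\begin{proof}
Let $Y_0$ be a connected component of the smooth locus of $Y$, of complex dimension $k$. The open set $f(Y_0)$ has pure dimension $k$, so its singular points form a closed subset of topological dimension at most $2k-2$. Removing such a set from a connected $2k$-manifold leaves a connected dense subset. Hence $f(\overline{Y_0})$ lies in a single $k$-dimensional component of $Y'$. Now apply the same argument to $f^{-1}$.
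\end{proof}

Let $\cC\subset\Hs_\m(S)$ be the set of flags such that $V_{35}$ and $V_{40}$ are $S$-stable and meet every eigenspace in dimension $7$ and $8$, respectively. The pairs $(V_{35},V_{40})$ of this kind form a single orbit of the centralizer of $S$, which is a product of five partial flag varieties of dimension $63$. Fix one pair, and identify $V_{40}/V_{35}$ with $\C^5$ so that $S$ acts by $\bar S=\operatorname{diag}(x_1,\dots,x_5)$. The fiber of $\cC$ over this pair is
\begin{equation}\label{eq:fiber}
\Fl(V_{35})\times\Hs_{(3,5,5,5,5)}(\bar S)\times\Fl(\C^{75}/V_{40}).
\end{equation}
So $\cC$ is closed and irreducible, of dimension $315+595+8+595=1513$.

\begin{lemma}\label{lem:top}
The variety $\cC$ is the only irreducible component of $\Hs_\m(S)$ of maximal dimension.
\end{lemma}

\begin{proof}
Call a pair $i<j$ an \emph{edge} if $j\le\m(i)$. The edges are all pairs inside $[1,35]$, all pairs inside $[41,75]$, eight pairs inside $[36,40]$, and the eight pairs in $\{34,35\}\times\{36,37\}$ and $\{39,40\}\times\{41,42\}$. There are $1206$ in total.

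For $z\in S_{75}$, define a coloring $\kappa\colon[75]\to[5]$ by $Se_{z(i)}=x_{\kappa(i)}e_{z(i)}$. We use the paving of \cite{Tym06} and \cite{Pre}: the Schubert cell $BzB/B$ meets $\Hs_\m(S)$ in an affine space, whose dimension is the number of inversions $i<j$ of $z$ which are edges or have $\kappa(i)=\kappa(j)$. Call an edge $i<j$ \emph{bad} if $\kappa(i)\le\kappa(j)$. Among the $z$ with a given coloring, exactly one has the largest dimension, and this dimension is
\[
5\binom{15}{2}+1206-|\{\text{bad edges}\}|.
\]

Suppose that the color $c$ occurs $7+\delta_c$ times in $[1,35]$. As $\sum\delta_c=0$, the number of monochromatic pairs in $[1,35]$ is
\[
105+\tfrac12\sum_c\delta_c^2\ \ge\ 105+|\delta_1| .
\]
If $34$ or $35$ has a color other than $1$, it is preceded by at least $6+\delta_1$ positions of color $1$, and there are at least $111$ bad edges inside $[1,35]$. If both have color $1$, the four edges leaving $[1,35]$ are bad. So at least $109$ of the edges meeting $[1,35]$ are bad, and equality holds only for the weakly decreasing coloring of $[1,35]$ with all $\delta_c=0$. By symmetry, the same is true of $[41,75]$.

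If equality holds at both ends, each color occurs once in $[36,40]$. There is then no bad edge inside $[36,40]$ exactly when these colors are $5,4,3,2,1$. Hence exactly one cell has dimension $525+1206-218=1513$, and all other cells are smaller.
\end{proof}

Let $\Sigma$ be the intersection of $\cC$ with the union of the other components. For a flag in $\cC$ and $j\in\{35,40\}$, call a linear map $u\colon V_j\to\C^{75}/V_j$ \emph{off-diagonal} if, for each $c$, its component from the $x_c$-eigenspace to the $x_c$-eigenspace is zero. Equivalently, $u=S\psi-\psi S$ for some linear map $\psi$.

\begin{lemma}\label{lem:sigma}
A flag $V_\bullet\in\cC$ lies in $\Sigma$ if and only if, for $j=35$ or $j=40$, there is a non-zero off-diagonal map $u\colon V_j\to\C^{75}/V_j$ which vanishes on $V_{j-2}$ and has image in $V_{j+2}/V_j$.
\end{lemma}

\begin{proof}
For each $j$, identify $\C^{75}/V_j$ with an $S$-stable complement $W_j$ of $V_j$.

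Suppose that $V_\bullet$ is the limit of flags $V^{(k)}_\bullet\in\Hs_\m(S)\setminus\cC$. The multiplicities of the eigenvalues on a stable subspace are locally constant. So, after passing to a subsequence, there is $j\in\{35,40\}$ such that no $V_j^{(k)}$ is stable. For large $k$ the space $V^{(k)}_j$ is the graph of a map $\psi_k\colon V_j\to W_j$, and the map $V^{(k)}_j\to\C^{75}/V^{(k)}_j$ induced by $S$ becomes $S\psi_k-\psi_kS$. It is non-zero and off-diagonal. By \eqref{eq:example} it vanishes on $V^{(k)}_{j-2}$ and has image in $V^{(k)}_{j+2}/V^{(k)}_j$. Rescale these maps to have norm one and take a limit point.

Conversely, write $u=S\psi-\psi S$, and extend $u$ and $\psi$ by zero on $W_j$. Then
\[
(1+s\psi)^{-1}S(1+s\psi)=S+su .
\]
We have $uV_i=0$ for $i\le j-2$, and $uV_i\subset V_{j+2}\subset V_{\m(i)}$ for $i>j-2$. So the flag $(1+s\psi)V_\bullet$ lies in $\Hs_\m(S)$ for every $s$. Its $j$-th space is not stable for $s\ne0$, hence $V_\bullet\in\Sigma$.
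\end{proof}

The relation \eqref{eq:relation} enters through the variety
\[
\cM=\{U_1\subset U_2\subset U_3\subset\C^5;\ \dim U_i=i,\ \bar SU_1\subset U_3\}.
\]
The middle factor of \eqref{eq:fiber} is a $\PP^1$-bundle over $\cM$, so $\cM$ is smooth and irreducible of dimension $7$. We write $p_{ij}$ for the Pl\"ucker coordinates of $U_2$ and $p_{ijk}$ for those of $U_3$.

\begin{lemma}\label{lem:plucker}
The zero loci of the $p_{ij}$ and $p_{ijk}$ are twenty distinct prime divisors of $\cM$. The locus
\[
p_{24}=p_{35}=p_{123}=p_{145}=0
\]
has dimension at least $4$ if \eqref{eq:relation} holds, and at most $3$ otherwise.
\end{lemma}

\begin{proof}
Stratify $\cM$ by the support of a vector $v$ spanning $U_1$, and let $s$ be the size of the support. If $s=1$, the stratum is the $5$-dimensional variety of flags $U_2/U_1\subset U_3/U_1$. If $s\ge2$, the fiber over $U_1$ is the blowup of $\PP(\C^5/U_1)=\PP^3$ at the point $\langle v,\bar Sv\rangle$, and the stratum is irreducible of dimension $s+2$. Away from the exceptional divisor we have $U_2=\langle v,z\rangle$ and $U_3=\langle v,\bar Sv,z\rangle$, and the Pl\"ucker coordinates are linear forms in $z$:
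\begin{align*}
p_{ij}&=v_iz_j-v_jz_i,\\
p_{ijk}&=(x_k-x_j)v_jv_kz_i+(x_i-x_k)v_iv_kz_j+(x_j-x_i)v_iv_jz_k .
\end{align*}

For $s\ge4$ none of these forms is zero. So each of the twenty divisors meets the strata with $s\le4$ in dimension at most $5$, and is the closure of its part with $s=5$. That part is swept out, under the diagonal torus, by its intersection with one fiber. For $p_{ij}$ this intersection is a plane missing the center of the blowup. For $p_{ijk}$ it is the strict transform of a plane through the center. These are twenty distinct irreducible surfaces, which proves the first claim.

For the second claim, start with $s=5$. Put $y_i=z_i/v_i$, and subtract a multiple of $v$ from $z$ so that $y_1=0$. The equations $p_{123}=p_{145}=0$ say that
\[
(y_2,y_3)=\alpha(x_2-x_1,\,x_3-x_1),\qquad(y_4,y_5)=\beta(x_4-x_1,\,x_5-x_1)
\]
for some $\alpha,\beta$. The other two say that $y_2=y_4$ and $y_3=y_5$, which in particular excludes the exceptional divisor. A non-zero solution exists if and only if \eqref{eq:relation} holds. In that case there is one for every $v$ of full support, and the locus has dimension at least $4$. It remains to see that the strata with $s\le4$ always contribute dimension at most $3$.

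If $s=1$, the two equations whose indices include the support of $v$ cut out distinct prime divisors in the stratum, and we are done.

If $2\le s\le4$, away from the exceptional divisor it suffices that the four forms have rank at least $s-1$. For $s=2$, one of $p_{24}$ and $p_{35}$ is non-zero. For $s=3$, either both are non-zero, and hence independent, or the support is $\{1,2,4\}$ or $\{1,3,5\}$. In the latter case $p_{123}$ and $p_{145}$ are non-zero multiples of two different coordinates. For $s=4$, both $p_{24}$ and $p_{35}$ are non-zero, and one of $p_{123}$ and $p_{145}$ involves $z_1$.

On the exceptional divisor, $U_2=\langle v,\bar Sv\rangle$ and $U_3$ varies in a $\PP^2$. The equations $p_{24}=p_{35}=0$ become $v_2v_4=v_3v_5=0$, so $s\le3$. If $s=2$ the dimension is at most $1+2$. If $s=3$, then $v_1\ne0$, so one of $p_{123}$ and $p_{145}$ imposes a condition on $U_3$, and the dimension is at most $2+1$.
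\end{proof}

We now locate these divisors inside $\Sigma$. The set $\Sigma$ is stable under the centralizer of $S$, and the stabilizer of $(V_{35},V_{40})$ in this group is connected. So the components of $\Sigma$, their intersections, and their codimensions in $\cC$ can all be read off in the fiber \eqref{eq:fiber}. There are two sides to consider, and we treat them together by setting
\[
\begin{array}{llll}
j=35:& R=V_{35}^*,&\Phi=(V_{35}/V_{33})^*,&U=U_2,\\[2pt]
j=40:& R=\C^{75}/V_{40},&\Phi=V_{42}/V_{40},&U=U_3^\perp .
\end{array}
\]
Here $U_i=V_{35+i}/V_{35}$, and $\C^5$ is identified with its dual by the standard basis. On either side, $R$ is the sum of five $7$-dimensional eigenspaces $R_c$, while $\Phi\subset R$ and $U\subset\C^5$ are planes. Let $\Phi_c$ be the kernel of the projection $\Phi\to R_c$. The condition in Lemma \ref{lem:sigma} for this side reads:
\begin{equation}\label{eq:u}
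\text{there is a non-zero }u=\sum_c u_c\otimes e_c\in\Phi\otimes U\text{ with }u_c\in\Phi_c\text{ for all }c .
\end{equation}
The fiber \eqref{eq:fiber} is a bundle with irreducible fibers over $P=\Gr(2,35)\times\cM\times\Gr(2,35)$, and the condition depends only on the image in $P$. From now on we regard $\Sigma$ as a closed subset of $P$. In describing a subset that belongs to one side, we omit the Grassmannian of the other side.

For a non-empty $J\subset[5]$ define
\[
A_J=\Big\{\Phi;\ \bigcap_{c\in J}\Phi_c\ne0\Big\},\qquad B_J=\{\Phi;\ \Phi_c\ne0\text{ for all }c\in J\},\qquad D_J=\{U_\bullet\in\cM;\ U\cap\C^J\ne0\}.
\]
The set $A_J$ is a Schubert variety of codimension $7|J|-1$ if $|J|\le4$, and it is empty if $|J|=5$. The set $B_J$ is irreducible of codimension $6|J|$, since it asks that $|J|$ disjoint $7\times2$ blocks of a matrix have rank at most one. For $|J|=3$, the $D_J$ of the two sides are the twenty divisors of Lemma \ref{lem:plucker}. For $|J|=3$ we also define
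\[
F_J=\{\bar SU_1\subset U_2\subset\C^J\}\quad(j=35),\qquad F_J=\{U_1\subset\C^{[5]\setminus J}\subset U_3\}\quad(j=40).
\]
The first is a $\PP^2$-bundle over a connected smooth Hessenberg surface, and the second is a $\PP^1$-bundle over $\PP^1\times\PP^2$. In both cases $F_J\subset\cM$ is irreducible of dimension $4$, and $U\subset\C^J$ on $F_J$.

\begin{lemma}\label{lem:forty}
The set $\Sigma$ has exactly forty irreducible components of codimension $21$. They are the sets $A_J\times D_J$ and $B_J\times F_J$, for $|J|=3$ and $j\in\{35,40\}$.
\end{lemma}

\begin{proof}
The points where \eqref{eq:u} has a solution of rank one form the union of the $A_J\times D_J$. For $|J|\le2$, every component of this set has codimension at most $13+7=20$. For $|J|=3$ it is irreducible of codimension $21$, and for $|J|=4$ it has codimension at least $27$.

Suppose that $u$ has rank two, and let $J=\{c;\ u_c\ne0\}$. Then $U\subset\C^J$ and $\Phi\in B_J$. If $|J|=2$, the point lies in $A_{\{c\}}\times D_{\{c\}}$ for $c\in J$. If $|J|\ge4$, it lies in a set of codimension at least $24$. Let $|J|=3$. If $U\subset\C^J$ and $U_\bullet\notin F_J$, then $U_3$ is $\bar S$-stable, so $U_\bullet$ lies in a set of dimension $3$. Hence the point lies in $B_J\times F_J$, which has codimension $21$, or in a set of codimension $22$. Conversely $B_J\times F_J\subset\Sigma$, because the subspaces $\Phi\otimes U$ and $\bigoplus_{c\in J}\Phi_c\otimes e_c$ of the $6$-dimensional space $\Phi\otimes\C^J$ have dimensions $4$ and at least $3$.

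The forty sets are distinguished by their Grassmannian factors. It remains to check that none of them lies in a set $A_{J'}\times D_{J'}$ with $|J'|\le2$. Such an inclusion is impossible between opposite sides, as $A_{J'}$ is a proper subvariety. On one side, $D_{J'}$ lies in at least two of the prime divisors of Lemma \ref{lem:plucker}, so it contains no $D_J$ with $|J|=3$. For general $\Phi\in B_J$ the non-zero $\Phi_c$ are three distinct lines, so $B_J\subset A_{J'}$ forces $J'=\{c\}$. But $F_J\not\subset D_{\{c\}}$, because at a general point of $F_J$ the plane $U$ contains no coordinate vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Consider the irreducible components of $\Sigma$ of codimension $21$ in $\cC$. Let $\nu(S)$ be the sum, over all sets of four of them, of the dimension of their intersection, with $\dim\emptyset=-1$. By Lemmas \ref{lem:components} and \ref{lem:top}, a homeomorphism between two of the varieties $\Hs_\m(S)$ preserves $\cC$, hence $\Sigma$, hence this collection of components. So $\nu(S)$ depends only on the homeomorphism type of $\Hs_\m(S)$.

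Let $S_0$ have eigenvalues $(x_1,\dots,x_5)=(0,1,2,3,6)$, and put $S_t=S_0(1+tS_0)^{-1}$ whenever the inverse exists. The eigenspaces of $S_t$ do not depend on $t$. For $S_t$, the relation \eqref{eq:relation} is equivalent to
\[
(1+t)(1+6t)=(1+2t)(1+3t),
\]
so it holds only for $t=0$.

The forty components in Lemma \ref{lem:forty} are defined by closed conditions on $t$ and the flag. By upper semicontinuity of fiber dimension, for all but finitely many $t$ each term of $\nu(S_t)$ is at most the corresponding term of $\nu(S_0)$. Now take the four components $A_J\times D_J$ with $J=\{1,3,5\},\{1,2,4\}$ on the side $j=35$ and $J=\{1,2,3\},\{1,4,5\}$ on the side $j=40$. Their intersection in $P$ is the product of the locus in Lemma \ref{lem:plucker} with two non-empty varieties that do not depend on $t$. For $t\ne0$ this term is therefore strictly smaller than for $t=0$. We conclude that $\nu(S_t)<\nu(S_0)$ for all but finitely many $t$.

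Choose such a $t$, and let $X=1+tS_0$ and $w=w_\m^{-1}$. Then $w$ is smooth and $w'=w_\m$. Since $X^{-1}=1-tS_t$,
\[
\Y_{w'}(X)=\Hs_\m(S_0),\qquad\Y_w(X)=\Y_{w'}(X^{-1})=\Hs_\m(S_t),
\]
and these are not homeomorphic.
\end{proof}

\section{Proof of Theorem \ref{thm:iso}}

We first translate the two patterns into statements about corners.

\begin{lemma}\label{lem:patterns}
Let $w$ be smooth.
\begin{enumerate}
\item Two corners $(a,b)$ and $(a',b')$ with $a\le a'<b'\le b$ are equal and of the same kind.
\item The permutation $w$ has a wide upper corner if and only if it contains $3421$, and a wide lower corner if and only if it contains $4312$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to $w^{-1}$ exchanges the two kinds of corners with $a<b$, and it exchanges the two patterns.

In (1) the corners are of the same kind, by the non-crossing property, so we may assume that both are upper. Then $w([a'])\subset[b']$. Since $w^{-1}(b)\le a\le a'$ we get $b=b'$, and since $w(a+1)>b$ we get $a=a'$.

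For (2), let $d(i,j)=|\{k>i;\ w(k)\le j\}|=j-r_{i,j}(w)$. The wide upper corners are the elements of $\Coess(w)$ with $d\ge2$. Consider the conditions
\begin{equation}\label{eq:three}
w^{-1}(j)\le i,\qquad w(i+1)>j,\qquad d(i,j)\ge2 .
\end{equation}
If they hold, the values $j$ and $w(i+1)$ and two smaller values to their right form a pattern $3412$ or $3421$, and the first is excluded. Conversely, if a pattern $3421$ begins at the positions $k<l$, then $(l-1,w(k))$ satisfies \eqref{eq:three}. Choose a solution $(i,j)$ with $j-i$ maximal. If $w(i)>j$ then $(i-1,j)$ is a solution, and if $w^{-1}(j+1)\le i$ then $(i,j+1)$ is one. So neither happens, and $(i,j)\in\Coess(w)$.
\end{proof}

For a diagonal $4\times4$ matrix $S$ with distinct eigenvalues, write $Z(S)=\{V_\bullet\in\Fl(\C^4);\ SV_1\subset V_3\}$. Isomorphisms between Hessenberg varieties of codimension one are studied in \cite{BEH}. We give a direct proof of the form we need.

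\begin{lemma}\label{lem:four}
If $Z(S)\cong Z(S')$, then $S$ is conjugate to $\alpha S'+\beta$ for some $\alpha,\beta\in\C$. If some isomorphism commutes with the diagonal torus, then $S=\alpha S'+\beta$ for some $\alpha,\beta\in\C$.
\end{lemma}

\begin{proof}
The variety $Z(S)$ is a $\PP^1$-bundle over a smooth complete intersection of two ample divisors in $\PP^3\times\PP^3$. By the Lefschetz theorem, its Picard group has the basis $\det V_i^*$, $i=1,2,3$. It contains the three lines through the standard flag along which a single $V_i$ moves, and these are dual to that basis. So the $\det V_i^*$ generate the nef cone, and an isomorphism $f\colon Z(S)\to Z(S')$ permutes them.

The projections $Z(S)\to\Gr(i,4)$ are surjective with connected fibers, so they are given by the complete linear systems of the $\det V_i^*$. Hence $f$ induces isomorphisms $f_i$ between the Grassmannians, and it preserves $\Gr(2,4)$ for reasons of dimension. The duality $\delta\colon V_i\mapsto V_{4-i}^\perp$ preserves $Z(S')$. After replacing $f$ by $\delta f$ if necessary, each $f_i$ is an automorphism of $\Gr(i,4)$. Let $g\in PGL_4$ be $f_1$. Every pair $V_1\subset V_2$ extends to a flag in $Z(S)$, so $f_2(V_2)$ contains $gV_1$ for every line $V_1\subset V_2$, and $f_2=g$. In the same way $f_3=g$.

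Thus the original isomorphism is the restriction of $g$ or of $\delta g$, and $gZ(S)=Z(S')$. Now $Z(S)$ is the reduced divisor of the section $V_1\to\C^4/V_3$ induced by $S$, and only scalar matrices induce the zero section. So $gSg^{-1}=\alpha S'+\beta$.

Suppose that $f$ commutes with the torus. Since $\delta t\delta=t^{-1}$ for diagonal $t$, the case $f=\delta g$ would make every diagonal $t$ conjugate to $t^{-1}$ in $PGL_4$, which is false. So $f=g$ and $g$ centralizes the torus. Then $g$ is diagonal and $gSg^{-1}=S$.
\end{proof}

Let $T$ be the diagonal torus of $PGL_n$. For $J\subset[n]$, let $T_J$ be the subtorus where the entries indexed by $J$ are equal. A component of $\flag^{T_J}$ is specified by the positions at which the vectors $e_k$, $k\notin J$, enter the flag. Let $I$ be the set of the remaining positions. Intersecting with $\C^J$ identifies the component, $T$-equivariantly, with the variety of flags $W_\bullet$ in $\C^J$. If $X$ is diagonal, with restriction $X_J$ to $\C^J$, then on this component
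\begin{equation}\label{eq:restrict}
X^{\pm1}V_a\subset V_b\iff X_J^{\pm1}W_{|I\cap[a]|}\subset W_{|I\cap[b]|}\qquad(a\le b).
\end{equation}

The next lemma follows from the results of \cite{JKMSZ}. We include a short argument.

\begin{lemma}\label{lem:torus}
Let $X$ be diagonal with distinct eigenvalues, and suppose that $\Hs_\m(X)$ is connected. Then $T$ is a maximal torus of the linear algebraic group $\Aut^0(\Hs_\m(X))$.
\end{lemma}

\begin{proof}
The group is linear because $H^1(\Hs_\m(X),\C)=0$. The tangent space at the standard flag is a sum of lines with distinct $T$-weights, indexed by the pairs $i<j\le\m(i)$. All pairs $(i,i+1)$ occur, so $T$ acts faithfully.

A torus $T'\supset T$ of automorphisms fixes the standard flag and acts faithfully on its tangent space, by characters $\chi_{ij}$ on these lines. Let $i+1<j\le\m(i)$ and $J=\{i,i+1,j\}$. By \eqref{eq:restrict}, the component of $\Hs_\m(X)^{T_J}$ through the standard flag is all of $\Fl(\C^J)$. The torus $T'$ preserves it and acts on it through the diagonal torus of $\Aut^0(\Fl(\C^J))=PGL_3$. Hence $\chi_{ij}=\chi_{i,i+1}+\chi_{i+1,j}$. So the $n-1$ characters $\chi_{i,i+1}$ generate all the others, and $T'=T$.
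\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
We start with (1). If $w$ avoids $4312$, then by Lemma \ref{lem:patterns} every lower corner has the form $(a,a+1)$, and every other corner $(a',b')$ satisfies $b'\le a$ or $a'\ge a+1$. The map
\[
V_\bullet\longmapsto(X^{-1}V_1,\dots,X^{-1}V_a,V_{a+1},\dots,V_n)
\]
is an isomorphism from $\{X^{-1}V_a\subset V_{a+1}\}$ onto $\{XV_a\subset V_{a+1}\}$, and it preserves each condition $X^{\pm1}V_{a'}\subset V_{b'}$. Applying these maps for all lower corners in turn gives $\Y_w(X)\cong\Y_{w'}(X)$. The second assertion follows from the first, since $\Y_w(X)=\Y_{w^{-1}}(X^{-1})$ and $\m_{w^{-1}}=\m_w$.

Now let $w$ be irreducible, so that every corner has $a<b$. Let $X$ and $X'$ be regular semisimple, and without loss of generality diagonal. Suppose that $f\colon\Y_w(X)\to\Hs_\m(X')$ is an isomorphism. The source is connected by Theorem \ref{thm:homotopy}. It contains $\Y_s(X)$ for every simple transposition $s$, so $T$ acts on it faithfully. By Lemma \ref{lem:torus} and the conjugacy of maximal tori, we may assume that $fTf^{-1}=T$.

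Put $J=\{1,2,3,4\}$. Let $(a,b)$ be a wide corner, and take a component of $\flag^{T_J}$ with $I=\{a,a+1,b,b+1\}$. By Lemma \ref{lem:patterns}(1), every other corner $(a',b')$ has $a'<a$ or $b'>b$, so by \eqref{eq:restrict} it imposes no condition there. We obtain a connected component of $\Y_w(X)^{T_J}$, which is $Z(X_J)$ if the corner is upper and $Z(X_J^{-1})$ if it is lower.

Its image under $f$ is a $5$-dimensional component of the fixed locus of $fT_Jf^{-1}$, a subtorus of codimension $3$. The image lies in a flag variety of the centralizer of this subtorus, and the centralizer is a Levi subgroup of semisimple rank at most $3$. Among these, only the ones of type $A_3$ have more than four positive roots. So $fT_Jf^{-1}=T_{J'}$ for a four-element set $J'$, which does not depend on the corner. By \eqref{eq:restrict}, the image is a component of a Hessenberg variety of $X'_{J'}$, and the only such variety of dimension $5$ is $Z(X'_{J'})$.

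In (2) there is a wide lower corner and $X'=X$, so $Z(X_J^{-1})\cong Z(X_{J'})$. Let $x_1,\dots,x_n$ be the eigenvalues of $X$. By Lemma \ref{lem:four} there are distinct $i,j,k$ with
\[
\frac{x_1^{-1}-x_2^{-1}}{x_1^{-1}-x_3^{-1}}=\frac{x_i-x_j}{x_i-x_k}.
\]
As rational functions, the left side vanishes along $x_3=0$ and the right side does not. So all these equations fail for general $X$.

In (3) there are wide corners of both kinds, and we get isomorphisms from $Z(X_J)$ and from $Z(X_J^{-1})$ to $Z(X'_{J'})$. Both carry the action of $t\in T$ to that of $ftf^{-1}$. Hence $Z(X_J)\cong Z(X_J^{-1})$ equivariantly, and Lemma \ref{lem:four} gives $X_J=\alpha X_J^{-1}+\beta$. Then four distinct numbers are roots of $z^2-\beta z-\alpha$, which is impossible.
\end{proof}

\subsection{The role of smoothness and of regularity}

For smooth $w$, Theorem \ref{thm:AN} says that $\ch(C'_w)$ depends only on the tangent space of $\overline{BwB}$ at the identity. For singular $w$ the natural substitute is the tangent cone, and \cite[Section 1.4]{BHL2} shows that it computes the character under a local hypothesis on the singularity. Some hypothesis is needed.

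\begin{Exa}\label{exa:singular}
In $S_7$, with longest element $w_0$ and simple transpositions $s_i$, consider $w_0s_1s_3=6745321$ and $w_0s_1s_4=6753421$. Let $\Delta_a$ be the lower left $a\times a$ minor. For $a=3,4$, the ideal of $\overline{Bw_0s_1s_aB}$ is $(\Delta_1,\Delta_a)$. At the identity, $\Delta_1$ and $\Delta_3$ are their own initial forms, and the initial form of $\Delta_4$ is $\pm\Delta_3$. These forms make up a regular sequence, so both tangent cones are $\{\Delta_1=\Delta_3=0\}$.

On the other hand, $\chi^{(n)}(q^{\ell(w)/2}C'_w)=\sum_{z\le w}q^{\ell(z)}P_{z,w}(q)$. By the degree bound on the Kazhdan-Lusztig polynomials $P_{z,w}$, the coefficient of $q^{\ell(w)-1}$ is the number of elements covered by $w$. For $w_0s_1s_a$ this is the number of elements of length $3$ above $s_1s_a$. Counting by the third simple transposition in the support, we get $4+2+1+1=8$ for $a=3$ and $2+2+2+1=7$ for $a=4$. So the two characters are different.
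\end{Exa}

The matrix in Theorem \ref{thm:counter} has large eigenspaces, and the proof relies on the reducibility of the varieties. We do not know whether a homeomorphism exists in the following intermediate case.

\begin{Question}
Let $w$ be smooth, and let $X$ have a single Jordan block for each eigenvalue. Are $\Y_w(X)$ and $\Y_{w'}(X)$ homeomorphic?
\end{Question}

\end{document}
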